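\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{indentfirst}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\Proof}{\noindent {\bf Proof: }\ }
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}

\title{A short proof of strong consistency of MLE for finite uniform
mixtures with exponentially small scale parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tanaka and Takemura proved that the maximum likelihood estimator of a
finite uniform mixture is strongly consistent when the scale parameters
are kept above $c_n=c_0\exp(-n^d)$, $0<d<1$. We give a short,
self-contained proof, which rounds the density up to a grid and computes
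one expectation. It needs only $c_n\to0$ and $\log(1/c_n)=o(n)$, and it
does not require the number of components to be minimal.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $u(x;a,b)$ be the uniform density on $[a-b,a+b)$, and suppose that
the two-component model
$$
 \tfrac12\,u(x;\tfrac12,\tfrac12)+\tfrac12\,u(x;a,b)
$$
is fitted to observations $x_1,\ldots,x_n$ in $[0,1)$. The choice
$a=x_1$ gives a likelihood of at least $2^{-n}/(2b)$, which is unbounded
as $b\downarrow0$. A remedy is to require $b\ge c_n$, where $c_n\to0$ so
that the true parameter is eventually admitted. One then has to decide
which sequences $c_n$ give a consistent maximum likelihood estimator
(MLE). Hathaway (1985) raised a related question for normal mixtures.

For mixtures of $M$ uniform distributions, Tanaka and Takemura (2005)
proved strong consistency when $c_n=c_0\exp(-n^d)$, $0<d<1$, provided
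that the true density cannot be written with fewer than $M$ components.
They apply the theorem of Wald (1949) and Redner (1981) to a compact part
of the parameter space. They divide the remainder according to the number
of narrow components, the parameters of the wide ones, and the heights of
the steps of the density. Three separate estimates then control the
number of observations in short intervals. Tanaka and Takemura (2006)
extended this line of argument to location-scale mixtures, and these are
the only two proofs of the theorem that we know. Chen (2017) reviews
consistency proofs for mixtures in general.

The proof given here treats narrow and wide components alike and never
counts observations. Its idea is as follows. If we round the heights and
endpoints of the components to a fine grid, only a power of $1/c_n$
different functions can result. For each one that comes from a parameter
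away from the truth, the square root of the likelihood ratio has
exponentially small expectation. A power of $1/c_n$ is $e^{o(n)}$, so the
sum of all these expectations is still exponentially small.

The tools are classical. Finite coverings that grow with $n$ were used by
Geman and Hwang (1982) for Grenander's method of sieves. The combination
of bracketing with the square root of the likelihood ratio is taken from
Wong and Shen (1995); see also Barron, Schervish and Wasserman (1999), who
use upper brackets alone. Genovese and Wasserman (2000) and Ghosal and van
der Vaart (2001) applied bracketing to normal mixtures. Our contribution
is to show that an elementary form of this method proves the whole
theorem, on the non-compact parameter space and under weaker hypotheses.
No result of these papers is used in the proof.

Section~\ref{sec:preliminaries} fixes the notation.
Section~\ref{sec:main} states the theorem and shows that its condition on
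$c_n$ is sharp. Section~\ref{sec:discussion} contains some comments. The
complete proof of the theorem is Appendix~\ref{sec:proof}.

\section{Preliminaries on strong consistency and Hellinger affinity}
\label{sec:preliminaries}

Fix $M\ge1$. Let $\Theta\subset\real^{3M}$ be the set of all
$\theta=(\alpha_1,a_1,b_1,\ldots,\alpha_M,a_M,b_M)$ with $\alpha_m\ge0$,
$\sum_m\alpha_m=1$, $a_m\in\real$ and $b_m>0$, and put
$$
 f_\theta(x)=\sum_{m=1}^M\alpha_m\,u(x;a_m,b_m).
$$
The observations $x_1,x_2,\ldots$ are independent with density
$f_0=f_{\theta_0}$, where $\theta_0\in\Theta$. We discard the null event
that $f_0(x_i)=0$ for some $i$. The likelihood is
$L_n(\theta)=\prod_{i=1}^nf_\theta(x_i)$, and $E_0$ denotes expectation.

Many parameters can give the same density, so consistency refers to the
set
$$
 T_0=\{\theta\in\Theta\mid f_\theta(x)=f_0(x)\ \text{for all }x\}.
$$
Write $\dist(\theta,T_0)$ for the Euclidean distance from $\theta$ to this
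set. We use the same definition as Tanaka and Takemura (2005), which goes
back to Redner (1981).

\begin{definition}
An estimator $\hat\theta_n$ is strongly consistent if
$\dist(\hat\theta_n,T_0)\to0$ with probability one.
\end{definition}

The Hellinger affinity of a nonnegative step function $g$ with $f_0$ is
$$
 A(g)=\int\sqrt{g(x)f_0(x)}\,dx .
$$
We need two identities. Expanding the square gives
\begin{equation}
 \int\bigl(\sqrt{f_\theta}-\sqrt{f_0}\bigr)^2dx=2-2A(f_\theta),
 \label{eq:hellinger}
\end{equation}
and independence gives
\begin{equation}
 E_0\left[\prod_{i=1}^n\sqrt{\frac{g(x_i)}{f_0(x_i)}}\right]=A(g)^n .
 \label{eq:product}
\end{equation}
In (\ref{eq:product}), $g$ need not integrate to one.

\section{Main result}
\label{sec:main}

Given positive numbers $c_n\to0$, let
$$
 \Theta_n=\{\theta\in\Theta\mid b_m\ge c_n,\ m=1,\ldots,M\}.
$$
The supremum of $L_n$ over $\Theta_n$ is finite, but with half-open
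intervals it may not be attained. We therefore call $\hat\theta_n$ an
\emph{MLE restricted to $\Theta_n$} if, for some fixed $\delta\in(0,1]$
and all $n$,
\begin{equation}
 \hat\theta_n\in\Theta_n,\qquad
 L_n(\hat\theta_n)\ge\delta\sup_{\theta\in\Theta_n}L_n(\theta).
 \label{eq:mle}
\end{equation}
This includes exact maximizers whenever they exist.

\begin{thm}
\label{thm:main}
Let $\theta_0\in\Theta$ be arbitrary. If $c_n\to0$ and
$\log(1/c_n)=o(n)$, then every MLE restricted to $\Theta_n$ is strongly
consistent. In particular, this holds for $c_n=c_0\exp(-n^d)$ with any
$c_0>0$ and $0<d<1$.
\end{thm}

The proof is in Appendix~\ref{sec:proof}.

Theorem~\ref{thm:main} contains Theorem 3.1 of Tanaka and Takemura (2005).
It also covers cases outside that theorem, such as the bound
$c_n=\exp\{-n/\log(n+1)\}$, or a two-component model fitted to data from a
single uniform distribution.

The next proposition, which is not needed for Theorem~\ref{thm:main},
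shows that the condition $\log(1/c_n)=o(n)$ cannot be weakened if all true
densities are to be covered. Its proof adapts the spike at $x_1$ used in
Proposition 3.1 of Tanaka and Takemura (2005).

\begin{prop}
\label{prop:sharp}
Let $M\ge2$, $c_n\to0$ and $\limsup_n n^{-1}\log(1/c_n)>0$. Then there is
a true density, not representable with fewer than $M$ components, for
which no MLE restricted to $\Theta_n$ is strongly consistent.
\end{prop}

\Proof
Choose $0<\kappa<\limsup_n n^{-1}\log(1/c_n)$. Let
$f_0(x)=\sum_m\alpha_{0,m}u(x;0,m/(2M))$, with all weights positive and
$\alpha_{0,M}$ so close to $1$ that $f_0(0)<e^\kappa$. This density has
$M$ upward and $M$ downward jumps. Any representation of it therefore
needs $M$ components, and with $M$ components each endpoint accounts for
exactly one jump. Hence $T_0$ is finite. Moreover, on $T_0$ the continuous
function $H(\theta)=\sum_m\alpha_m/(2b_m)$ equals the sum of the upward
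jumps, which is $f_0(0)$. Since $f_\theta\le H(\theta)$, there is
$\epsilon>0$ such that
$$
 L_n(\theta)\le e^{\kappa n}\quad\text{whenever }\dist(\theta,T_0)<\epsilon .
$$
For large $n$, the density
$(1-n^{-1})u(x;0,\frac12)+n^{-1}u(x;x_1,c_n)$ has a parameter in
$\Theta_n$, and its likelihood is at least
$$
 \frac{(1-n^{-1})^{n-1}}{2nc_n}\ge\frac1{2enc_n}.
$$
This exceeds $e^{\kappa n}/\delta$ for infinitely many $n$. For those $n$,
(\ref{eq:mle}) forces $\dist(\hat\theta_n,T_0)\ge\epsilon$.
\qed

\section{Some discussions}
\label{sec:discussion}

Tanaka and Takemura (2006) observed that existing results on sieves do not
apply directly, because $\Theta_n$ is not compact. For uniform mixtures
this obstacle is easy to remove. The likelihood depends only on the
restriction of the density to a bounded interval, and it is this
restriction that Lemma~\ref{lem:round} rounds. Components that become very
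narrow, very wide or very distant all tend to zero almost everywhere, so
Lemma~\ref{lem:separate} handles them together.

Tanaka and Takemura (2005) expected the assumption on the number of
components to be hard to weaken. Their proof needs it because it requires
the wide components alone to fit strictly worse than $f_0$. In
Lemma~\ref{lem:separate} a degenerate component is allowed, and its weight
is shown to tend to zero. Since $T_0$ puts no condition on the location or
scale of a component of weight zero, nothing more is needed. Accordingly,
Theorem~\ref{thm:main} does not assert that the location and scale of a
surplus component converge.

The estimated density converges in every case. To see this, run the final
part of the appendix with $S=\{\theta\mid A(f_\theta)\le1-\epsilon\}$. It
gives $A(f_{\hat\theta_n})\to1$ almost surely, which by
(\ref{eq:hellinger}) is consistency in Hellinger distance.

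\appendix
\section{Appendix: Proof of the strong consistency}
\label{sec:proof}

Fix $\epsilon>0$ and let
$$
 S=\{\theta\in\Theta\mid\dist(\theta,T_0)\ge\epsilon\}.
$$
It is enough to show that, with probability one, $\hat\theta_n\notin S$
for all large $n$, since we may then take $\epsilon=1,\frac12,\frac13,\ldots$.
We use two deterministic lemmas. The first is a subsequence argument of a
familiar kind; compare Kiefer and Wolfowitz (1956) and the proof of
Theorem 1 in Tanaka and Takemura (2006).

\begin{lem}
\label{lem:separate}
There is $\rho\in(0,1)$ such that $A(f_\theta)\le\rho$ for all
$\theta\in S$.
\end{lem}

\Proof
Otherwise, by (\ref{eq:hellinger}), there are $\theta^{(k)}\in S$ with
$\int(\sqrt{f_{\theta^{(k)}}}-\sqrt{f_0})^2dx\to0$. Pass to a subsequence
along which the coordinates of $\theta^{(k)}$ have limits
$\alpha_m,a_m,b_m$ in $[-\infty,\infty]$. Let $K$ be the set of $m$ with
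$|a_m|<\infty$ and $0<b_m<\infty$.

For $m\in K$, the density $u(x;a_m^{(k)},b_m^{(k)})$ tends to
$u(x;a_m,b_m)$ for almost every $x$. For $m\notin K$ it tends to $0$ for
almost every $x$, because its height tends to $0$, or its support shrinks
to a point, or its support escapes to infinity. Fatou's lemma now gives
$$
 f_0(x)=\sum_{m\in K}\alpha_m\,u(x;a_m,b_m)
$$
for almost every $x$, and so for every $x$ by right continuity.
Integrating, we get $\sum_{m\in K}\alpha_m=1$. Thus $\alpha_m=0$ for
$m\notin K$.

Consider the parameter whose $m$th triple is $(\alpha_m,a_m,b_m)$ for
$m\in K$ and $(0,a_m^{(k)},b_m^{(k)})$ for $m\notin K$. It lies in $T_0$,
and its distance from $\theta^{(k)}$ tends to $0$. This contradicts
$\theta^{(k)}\in S$.
\qed

\begin{lem}
\label{lem:round}
Let $N$ be a positive integer. To each $\theta\in\Theta$ with
$\min_mb_m\ge1/N$ one can assign a nonnegative step function $g_\theta$
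such that
$$
 g_\theta\ge f_\theta\ \text{ on }[-N,N],\qquad
 \int_{-N}^N(g_\theta-f_\theta)\,dx\le\frac{4M}N ,
$$
and at most $(2N^3+1)^{3M}$ different functions $g_\theta$ occur.
\end{lem}

\Proof
Let $D$ be the set of the $2N^3+1$ multiples of $N^{-2}$ in $[-N,N]$. On
$[-N,N]$, each of the $M$ terms of $f_\theta$ has the form $h\ind_I$,
where $0\le h\le N$ and $I$ is a nonempty subinterval (take $h=0$ if the
term vanishes there). Round $h$ up to $h'\in D$, and round $I$ outward to
a closed interval $I'$ with endpoints in $D$. Then
$h'\ind_{I'}\ge h\ind_I$, and the integral increases by
$$
 (h'-h)|I|+h'(|I'|-|I|)\le N^{-2}\cdot2N+N\cdot2N^{-2}=\frac4N .
$$
Let $g_\theta$ be the sum of the $M$ rounded terms. It is determined by
$3M$ elements of $D$.
\qed

\bigskip
\noindent{\bf Proof of Theorem~\ref{thm:main}: }\
Apply Lemma~\ref{lem:round} with $N=\lceil1/c_n\rceil$, so that
$N\to\infty$ and $\log N=o(n)$. We consider only $n$ so large that
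$\theta_0\in\Theta_n$ and $f_0$ vanishes outside $[-N,N]$. Let
$$
 \mathcal G_n=\{g_\theta\mid\theta\in S\cap\Theta_n\},\qquad
 Z_n=\sum_{g\in\mathcal G_n}\ \prod_{i=1}^n\sqrt{\frac{g(x_i)}{f_0(x_i)}} .
$$
Since $g_\theta\ge f_\theta$ at every observation,
\begin{equation}
 \frac{L_n(\theta)}{L_n(\theta_0)}\le Z_n^2
 \qquad\text{for all }\theta\in S\cap\Theta_n .
 \label{eq:dominate}
\end{equation}
For the same $\theta$, the inequality $\sqrt{s+t}\le\sqrt s+\sqrt t$, the
Cauchy--Schwarz inequality and the two lemmas give
$$
 A(g_\theta)\le A(f_\theta)+\int_{-N}^N\sqrt{(g_\theta-f_\theta)f_0}\,dx
 \le\rho+\sqrt{4M/N}.
$$
Hence, by (\ref{eq:product}),
$$
 E_0[Z_n]\le(2N^3+1)^{3M}\bigl(\rho+\sqrt{4M/N}\bigr)^n .
$$
The $n$th root of the right side tends to $\rho<1$. Therefore
$\sum_nE_0[Z_n]<\infty$, and so $Z_n\to0$ with probability one. But
(\ref{eq:mle}) gives $L_n(\hat\theta_n)/L_n(\theta_0)\ge\delta$. By
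(\ref{eq:dominate}), $\hat\theta_n\notin S$ as soon as $Z_n^2<\delta$.
\qed

\end{document}
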